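\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, plainpages]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tM}{\mathbf{M}}
\newcommand{\tN}{\mathbf{N}}
\newcommand{\tg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\fp}{\mathfrak{p}}

\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Finite coverings of the values of outer commutator words]{Finite coverings of the values of outer commutator words and the structure of verbal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


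\begin{abstract}
Let $w$ be an outer commutator word.
We prove that $w(G)$ is finite-by-nilpotent in every group $G$ whose $w$-values are covered by finitely many nilpotent subgroups.
For $w=[x_1,x_2]$ this answers a question of Acciarri and Shumyatsky.
The proof rests on a linear series for $w(G)$, which yields a verbal form of B.\,H.\ Neumann's covering lemma: if $G$ is virtually soluble and its $w$-values lie in $m$ cosets $a_iH_i$, then $w(G)$ has a subnormal series of bounded length whose factors have bounded order or are sections of the $H_i$.
This also answers two questions on the exponent and the rank of verbal subgroups of profinite groups.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is concerned with groups in which the values of an outer commutator word lie in finitely many subgroups.
We solve Problem 3.4 of the survey \cite{AS} by Acciarri and Shumyatsky, which is posed there for the word $[x_1,x_2]$, and also Problems 4.4 and 4.8 of the same survey.
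The answers are given by the two theorems below.

\begin{thmA}
Let $w$ be an outer commutator word in $r$ variables, and let $G$ be any group whose $w$-values are covered by $m$ nilpotent subgroups of class at most $c$.
Then $w(G)$ is finite-by-nilpotent.
In fact $|\gamma_n(w(G))|\le n$ for some $(c,m,r)$-bounded integer $n$.
\end{thmA}

\begin{thmB}
Let $w$ be an outer commutator word in $r$ variables, and let $G$ be a profinite group whose $w$-values are covered by $m$ closed subgroups.
If these subgroups have exponent dividing $e$, then the closure of $w(G)$ has $(e,m,r)$-bounded exponent.
If they have rank at most $\rho$, then the closure of $w(G)$ has $(\rho,m,r)$-bounded rank.
\end{thmB}

Our notation follows \cite{FP}.
A single variable is an outer commutator word, and so is $[\alpha,\beta]$ when $\alpha$ and $\beta$ are outer commutator words in disjoint sets of variables.
Throughout, $w=w(x_1,\ldots,x_r)$ is such a word.
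For a tuple $\mathbf S$ of subsets of $G$, the set of values of $w$ on $\mathbf S$ is $w\{\mathbf S\}$, and it generates the subgroup $w(\mathbf S)$.
We write $w\{G\}$ and $w(G)$ when all the subsets equal $G$.
For $\tg=(g_1,\ldots,g_r)$ and $N\trianglelefteq G$ we put $\tg N=(g_1N,\ldots,g_rN)$.
If $w=[\alpha,\beta]$ and $\tM$ is a tuple of normal subgroups, then $w(\tM)=[\alpha(\tM^\alpha),\beta(\tM^\beta)]$, where $\tM^\alpha$ and $\tM^\beta$ are the corresponding parts of $\tM$.
It follows that $G^{(r)}\le w(G)$.
A covering of $w\{G\}$ by cosets $a_1H_1,\ldots,a_mH_m$ passes to every subgroup and quotient of $G$, with the $H_i$ replaced by sections of them.

The finite-by-nilpotent conclusion of Theorem A was known for profinite groups, where countably many subgroups may be allowed.
This is due to Shumyatsky \cite{Sh} for $[x_1,x_2]$ and to Detomi, Morigi and Shumyatsky \cite{DMS2} in general.
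The profinite theory starts from the Baire category theorem, which is not available in an abstract group.
Theorem B was proved for lower central words by Acciarri and Shumyatsky \cite{AS1}, using Zelmanov's Lie methods for the exponent.
For other words they obtained finiteness statements without bounds.

The key idea comes from the work of Fern\'andez-Alcober and Pintonello \cite{FP} on conciseness: one filters the verbal subgroup so that, in each section, the word is linear in one of its entries.
We combine this with an induction on the number of covering cosets, and with an argument based on amenability which excludes infinite simple sections.
We use the following results without proof.

\begin{itemize}
\item[(N)] If a group is the union of $m$ cosets of subgroups, then one of these subgroups has index at most $m$ \cite{Ne}.
\item[(C)] If $|w\{G\}|=q$ is finite, then $w(G)$ has $(q,r)$-bounded order \cite{Wi,FM,FP}.
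\item[(O)] Every element of a finite non-abelian simple group is a commutator \cite{LOST}. Hence every element of a finite direct product of such groups is a $w$-value.
\item[(H)] A group is finite-by-nilpotent if and only if some term $Z_k$ of its upper central series has finite index (Baer and P.\ Hall, see \cite[14.5]{Ro}).
\item[(T)] A linear group in characteristic $0$ without non-abelian free subgroups is virtually soluble \cite{Ti}.
\item[(F)] A non-amenable group acts on some compact Hausdorff space with more than one point in such a way that the weak$^*$ closure of the orbit of every probability measure contains every point mass (Furstenberg, see \cite[Chapter III]{Gl}).
\end{itemize}

The first lemma is essentially due to Detomi, Morigi and Shumyatsky \cite{DMS1,DMS2}.

\begin{lem}
\label{box}
Let $N\trianglelefteq G$ and $\tg\in G^r$.
\begin{enumerate}
\item
For every position $j$ and every $x\in N$ there exist $y_1,\ldots,y_r\in N$ such that
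\[
w(g_1,\ldots,g_jx,\ldots,g_r)=w(g_1^{y_1},\ldots,g_r^{y_r})\,w(g_1,\ldots,x,\ldots,g_r).
\]
\item
If $w\{\tg N\}\subseteq aH$ for a subgroup $H$, then $w(N)\le H$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is trivial for $r=1$.
For $w=[\alpha,\beta]$ it follows by induction from the identities
\[
[au,b]=[a,b]^u[u,b],\qquad [a,bu]=[a,b]^{u[a,u]^{-1}}[a,u],
\]
since a value of $\alpha$ or $\beta$ with an entry in $N$ lies in $N$.

For (ii), apply (i) to each tuple in $\tg N$.
This gives
\[
w\{g_1N,\ldots,N,\ldots,g_rN\}\subseteq (aH)^{-1}aH=H.
\]
So we may replace $g_j$ and $a$ by $1$, and we do this for each $j$ in turn.
\end{proof}

We next construct the linear series.
It is a variant of \cite[Theorem 1.1]{FP} and of the series in \cite{FM}, arranged so that it depends on a given soluble normal subgroup and all its generators are values of $w$ itself.

Let $R\trianglelefteq G$ be soluble of derived length at most $d$.
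Put $N_0=G$ and $N_i=R^{(i-1)}$ for $i\ge1$.
For a tuple $\bt=(t_1,\ldots,t_r)$ of non-negative integers, define
\begin{equation}
\label{def W}
\tN_{\bt}=(N_{t_1},\ldots,N_{t_r}),\qquad
W_{\bt}=w(\tN_{\bt}),\qquad
W_{\bt}^+=\prod_{j=1}^r W_{\bt+\mathbf e_j},
\end{equation}
where the $\mathbf e_j$ are the standard basis vectors.
Thus $W_{\bz}=w(G)$, and $W_{\bt}=1$ if some $t_j>d$.
If $R=G$ then $W_{\bz}^+=w(G)$.

\begin{thm}
\label{linear}
With the above notation, the following hold.
\begin{enumerate}
\item
If $g_j\in N_{t_j}$ for all $j$, then $w(\tg)W_{\bt}^+$ depends only on the cosets $g_jN_{t_j+1}$.
\item
If $s=\max_j t_j\ge1$, then $W_{\bt}/W_{\bt}^+$ is abelian and centralised by $N_s$.
Modulo $W_{\bt}^+$, the word $w$ is a homomorphism in each component of $\tN_{\bt}$ with $t_j=s$.
\item
There is a series $1=V_0\le\cdots\le V_\ell=W_{\bz}^+$ of normal subgroups of $G$, with $\ell<(d+1)^r$, such that for each $k\ge1$ we have $V_k=V_{k-1}W_{\bt}$ and $W_{\bt}^+\le V_{k-1}$ for some $\bt\ne\bz$.
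\end{enumerate}
\end{thm}

\begin{proof}
For (i), we show by induction on $r$ that multiplying $g_j$ by an element of $N_{t_j+1}$ does not change $w(\tg)$ modulo $W_{\bt+\mathbf e_j}$.
This is clear for $r=1$.
Let $w=[\alpha,\beta]$, say with $x_j$ occurring in $\alpha$, and put $U=\alpha(\tN_{\bt+\mathbf e_j}^\alpha)$ and $B=\beta(\tN_{\bt}^\beta)$.
The value $a$ of $\alpha$ changes to $au$ with $u\in U$.
For $b\in B$ we have $[au,b]=(b^{-1})^{au}b\equiv[a,b]$ modulo $[U,B]=W_{\bt+\mathbf e_j}$, as required.

For (ii), note that $[N_{t_j},N_s]\le N_{t_j+1}$ for every $j$.
Indeed, either $t_j=s$ and $N_s/N_{s+1}$ is abelian, or $t_j<s$ and $N_s\le N_{t_j+1}$.
By (i) we get
\[
w(g_1^{y_1},\ldots,g_r^{y_r})\equiv w(\tg)\pmod{W_{\bt}^+}
\qquad\text{for all } y_1,\ldots,y_r\in N_s.
\]
Taking all $y_j$ equal shows that $N_s$ centralises $W_{\bt}/W_{\bt}^+$, which is then abelian because $W_{\bt}\le N_s$.
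Linearity follows from this congruence and Lemma \ref{box}(i) with $N=N_s$.

For (iii), list the non-zero tuples in $\{0,\ldots,d\}^r$ in order of non-increasing sum, and take the partial products of the subgroups $W_{\bt}$.
\end{proof}

We can now prove our verbal form of Neumann's lemma.

\begin{thm}
\label{neumann}
Let $G$ be a virtually soluble group, for example a finite group, and suppose that $w\{G\}\subseteq a_1H_1\cup\cdots\cup a_mH_m$ for subgroups $H_i$.
Then $w(G)$ has a subnormal series of $(m,r)$-bounded length in which every factor either has $(m,r)$-bounded order or is isomorphic to a section of some $H_i$.
\end{thm}

\begin{proof}
Call a group \emph{$n$-small} if it has a subnormal series of length at most $n$ whose factors have order at most $n$ or are isomorphic to sections of the $H_i$.

\smallskip
\emph{Step 1. If $R\trianglelefteq G$ is soluble of derived length at most $d$, then $W_{\bz}^+$ is $n$-small for some $(d,m,r)$-bounded $n$.}

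Consider a factor $S=V_k/V_{k-1}$ of the series in Theorem \ref{linear}(iii).
It is abelian and generated by the image $Y$ of $w\{\tN_{\bt}\}$.
By linearity, $Y$ is closed under taking powers.
Let $S_i$ be the image of $H_i\cap V_k$ in $S$.
Two values in $V_k\cap a_iH_i$ differ by an element of $H_i\cap V_k$, so $Y$ has at most $m$ images in $S/S_1\cdots S_m$.
Each of them has order at most $m$, and hence $|S:S_1\cdots S_m|\le m^m$.
Finally, $S_1\cdots S_m$ has a series of length $m$ whose factors are quotients of the $S_i$.

\smallskip
Let us say that a section $K/L$ of $G$ is \emph{admissible} if it is abelian, or has order at most $m!$, or satisfies $K=(K\cap H_i)L$ for some $i$.

\smallskip
\emph{Step 2. If $K/L$ is admissible and $w(L)$ is $n$-small, then $w(K)$ is $n'$-small for some $(m,n,r)$-bounded $n'$.}

We work in $K/w(L)$, so we may assume that $L$ is soluble of derived length at most $r$.
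If $K/L$ is abelian, apply Step 1 to the group $K$ with $R=K$.
Otherwise apply it to $K$ with $R=L$, and factor out $W_{\bz}^+$.
By Theorem \ref{linear}(i), the value $w(\tg)$ now depends only on the cosets $g_jL$.
If $|K:L|\le m!$, there are at most $(m!)^r$ values and (C) applies.
If $K=(K\cap H_i)L$, then $w(K)=w(K\cap H_i)$ is a section of $H_i$.

\smallskip
\emph{Step 3. The group $G$ has a subnormal series with at most $m(r+3)$ factors, all of them admissible.}

Fix a finite series $\mathcal S$ of normal subgroups of $G$, from $1$ to $G$, whose factors are abelian or are finite direct products of finite non-abelian simple groups.
We prove the following by induction on $k$: if $N\in\mathcal S$ and some set $w\{\tg N\}$ is covered by $k$ of the given cosets, then $N$ has a subnormal series with at most $k(r+3)$ factors, all admissible.
The case $k=0$ is vacuous, and the case $N=G$, $k=m$ is our claim.

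Let $aH$ be one of the $k$ cosets.
We may assume that it meets $w\{\tg N\}$.
All elements of this set are congruent modulo $N$, so $w\{\tg N\}\subseteq aHN$.
Let $M$ be the smallest term of $\mathcal S$ with $w\{\tg N\}\subseteq aHM$.
Then $M\le N$, and $w(N)\le HM$ by Lemma \ref{box}(ii).
Thus $w(N)M/M$ is admissible, while $N/w(N)M$ is soluble of derived length at most $r$.
If $M=1$ we are done.

Otherwise let $L$ be the term of $\mathcal S$ just below $M$, and choose $\tg'$ in $\tg N$ with $w(\tg')\notin aHL$.
The set $w\{\tg'L\}$ is contained in $w\{\tg N\}$ and in $w(\tg')L$, so it is covered by the other $k-1$ cosets.
The induction hypothesis therefore applies to $L$.

It remains to split $M/L$ into at most two admissible factors, and we may assume that it is not abelian.
By (O), every element of $M/L$ is the image of an element of $w\{M\}$.
By (N), some $(M\cap H_i)L/L$ has index at most $m$ in $M/L$.
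If $C/L$ is its normal core in $M/L$, then $C/L$ and $M/C$ are admissible.

\smallskip
The theorem follows by applying Step 2 along the series of Step 3.
\end{proof}

We do not know whether Theorem \ref{neumann} holds for all groups and all subgroups $H_i$.
However, the hypothesis on $G$ turns out to be automatic when the $H_i$ are virtually soluble.
The main case is that of simple groups.
The first step of the next proof is modelled on the use of boundaries for amenable invariant random subgroups in \cite{BDL}.

\begin{lem}
\label{simple}
If $S$ is an infinite simple group, then $w\{S\}$ is not covered by finitely many cosets of soluble subgroups.
\end{lem}

\begin{proof}
Suppose that $w\{S\}\subseteq a_1H_1\cup\cdots\cup a_mH_m$, where each $H_i$ has derived length at most $d$.
Note that $S$ is not virtually soluble, that $w(S)=S$, and that all non-trivial conjugacy classes of $S$ are infinite.

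\smallskip
\emph{Step 1. The group $S$ is amenable.}

Otherwise let $\Omega$ be a space as in (F), and let $\xi\in\Omega$.
Each $H_i$ is amenable, so it fixes a probability measure $\nu_i$ on $\Omega$.
Let $\nu$ be the average of the $2m$ measures $\nu_i$ and $a_i\nu_i$, and choose a net $(g_\lambda)$ with $g_\lambda\nu\to\delta_\xi$.
Then $g_\lambda\nu_i\to\delta_\xi$ and $g_\lambda a_i\nu_i\to\delta_\xi$ for every $i$.

Let $x\in w\{S\}$.
Along a subnet we have $g_\lambda^{-1}xg_\lambda\in a_iH_i$ for a fixed $i$, so $xg_\lambda\nu_i=g_\lambda a_i\nu_i$.
In the limit, $x\xi=\xi$.
Hence $S=w(S)$ acts trivially on $\Omega$, which is incompatible with (F).

\smallskip
Fix a left invariant, finitely additive probability measure $\mu$ on $S$.

\smallskip
\emph{Step 2. There exist a subgroup $A$ and an element $z\ne1$ such that the sets $F(u)=\{g\in S\mid u^g\in A\}$ satisfy $\mu(F(z))>0$ and}
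\begin{equation}
\label{overlap}
\mu(F(u)\cap F(v))>0\ \Longrightarrow\ [u,v]=1\qquad(u,v\in S).
\end{equation}

Take $1\ne x\in w\{S\}$.
For one of the cosets, say $aH$, the sets $E(u)=\{g\mid u^g\in aH\}$ satisfy $\mu(E(x))>0$.
Since $E(txt^{-1})=tE(x)$, the infinitely many conjugates of $x$ give sets of the same positive measure.
So $\mu(E(u)\cap E(v))>0$ for two distinct conjugates $u$ and $v$, and $(u^{-1}v)^g\in H$ for all $g$ in this intersection.
Now let $A$ be the last term of the derived series of $H$ for which some $z\ne1$ satisfies $\mu\{g\mid z^g\in A\}>0$.
If $g\in F(u)\cap F(v)$ then $[u,v]^g\in A'$, and \eqref{overlap} follows.

\smallskip
\emph{Step 3. Every finitely generated subgroup of $S$ commutes elementwise with one of its conjugates.}

Let $\mathcal L$ be the Hilbert space obtained from the bounded functions on $S$ with the form $\int f\overline{f'}\,d\mu$, and let $\pi$ be the unitary representation of $S$ on $\mathcal L$ by left translation.
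Let $\mathcal L_0$ be the orthogonal complement of the fixed vectors.
It has no non-zero invariant subspace of finite dimension, for $S$ would act faithfully on such a subspace, contrary to (T) and Step 1.

We recall the standard consequence of this.
Given finitely many vectors $\eta_u\in\mathcal L_0$, let $T$ be the Hilbert--Schmidt operator $\sum_u\langle\,\cdot\,,\eta_u\rangle\eta_u$.
The element of least norm in the closed convex hull of the conjugates of $T$ is an invariant positive compact operator on $\mathcal L_0$.
It is zero, since its eigenspaces for non-zero eigenvalues are invariant and finite-dimensional.
Therefore
\begin{equation}
\label{mixing}
\inf_{t\in S}\sum_{u,v}|\langle\pi(t)\eta_u,\eta_v\rangle|^2
=\inf_{t\in S}\,\langle\pi(t)T\pi(t)^{-1},T\rangle=0.
\end{equation}

Let $Y$ be a finite set of conjugates of $z$.
For $u\in Y$, the set $F(u)$ is a left translate of $F(z)$.
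So its characteristic function equals $\zeta+\eta_u$, where $\eta_u\in\mathcal L_0$ and $\zeta$ is a fixed vector that does not depend on $u$.
Moreover $\zeta\ne0$, because $\langle\zeta,1\rangle=\mu(F(z))$.
By \eqref{mixing} there is $t\in S$ such that
\[
\mu\big(F(tut^{-1})\cap F(v)\big)=\|\zeta\|^2+\langle\pi(t)\eta_u,\eta_v\rangle>0
\qquad\text{for all }u,v\in Y.
\]
By \eqref{overlap}, $tYt^{-1}$ commutes with $Y$.
Since the conjugates of $z$ generate $S$, Step 3 follows.

\smallskip
Now let $P\le S$ be finitely generated, and put $\overline P=P/Z(P)$.
Repeated use of Step 3 gives $m$ conjugates of $P$ that commute pairwise.
Their product maps onto the direct power $\overline P{}^{\,m}$.
So $w\{\overline P{}^{\,m}\}=w\{\overline P\}^m$ is covered by cosets $C_1,\ldots,C_m$ of subgroups of derived length at most $d$.

For some $i$, the $i$th projection of $C_i$ contains $w\{\overline P\}$.
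Indeed, otherwise we could choose for each $i$ a value $v_i$ outside that projection, and $(v_1,\ldots,v_m)$ would not be covered.
As $1\in w\{\overline P\}$, this projection is a subgroup, of derived length at most $d$.
Hence $P^{(r+d+1)}=1$ for every $P$, and $S$ is soluble.
This is a contradiction.
\end{proof}

For profinite groups, the following theorem is known for coverings by soluble subgroups; see \cite[Theorem 3.8]{AS}.

\begin{thm}
\label{soluble}
Let $G$ be any group in which $w\{G\}$ is covered by finitely many cosets of virtually soluble subgroups.
Then $G$ is virtually soluble.
\end{thm}

\begin{proof}
We may assume that the covering consists of $m$ cosets of soluble subgroups of derived length at most $d$.
By Theorem \ref{neumann}, the soluble sections of $G$ have bounded derived length.
By the same theorem, the finite sections with trivial soluble radical have socle of bounded order, and so have bounded order themselves.

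It follows that the union $R$ of all soluble normal subgroups of $G$ is soluble.
The virtually soluble normal subgroups of $G/R$ have trivial soluble radical, so they are finite of bounded order, and there is a largest one.
After factoring it out, we may assume that
\begin{equation}
\label{no radical}
\text{$G$ has no non-trivial virtually soluble normal subgroup.}
\end{equation}
Suppose that $G\ne1$.
The largest virtually soluble normal subgroup of any subgroup of $G$ exists by the same argument, and is characteristic.
Hence every normal subgroup of $G$ inherits \eqref{no radical}.

We claim that $G$ has a minimal normal subgroup.
Choose $1\ne N\trianglelefteq G$ and $\tg\in G^r$ so that $w\{\tg N\}$ is covered by as few of the cosets as possible, and let $aH$ be one of those used.
Let $1\ne L\trianglelefteq G$ with $L\le N$.
If $w(\tg')\notin aHL$ for some $\tg'$ in $\tg N$, then $w\{\tg'L\}$ avoids $aH$ and needs fewer cosets.
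So $w\{\tg N\}\subseteq aHL$, and $w(N)\le HL$ by Lemma \ref{box}(ii).
Thus $K=N^{(r+d)}$ is contained in every such $L$.
Since $K\ne1$ by \eqref{no radical}, it is a minimal normal subgroup of $G$.

The claim also applies to $K$, which therefore has a minimal normal subgroup $S$.
The distinct $G$-conjugates of $S$ commute and generate $K$.
So every normal subgroup of $S$ is normal in $K$, and $S$ is simple.
It is infinite, since $K$ satisfies \eqref{no radical}.
This contradicts Lemma \ref{simple}.
\end{proof}

For nilpotent coverings we need to find one value that avoids many subgroups at the same time.
The linear series reduces this to the word in one variable, where we use the random subproducts of \cite{BCFLS}.

\begin{lem}
\label{avoid}
Let $R$ be a soluble normal subgroup of finite index in $G$, and keep the notation \eqref{def W}.
There exists $\varepsilon>0$ with the following property.
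For every $\bt$ and all subgroups $C_1,\ldots,C_n$ of $G$, none of which contains $W_{\bt}$, some element of $w\{\tN_{\bt}\}$ lies outside $C_j$ for at least $\varepsilon n$ indices $j$.
\end{lem}

\begin{proof}
We use induction on $r$, with $G$ and $R$ fixed.
If $r=1$, choose $g_j\in W_{\bt}\smallsetminus C_j$ and consider $g_1^{e_1}\cdots g_n^{e_n}$, where the $e_k\in\{0,1\}$ are independent and uniform.
Given $j$, let $k$ be the last index with $g_k\notin C_j$.
Whatever the other exponents are, at most one choice of $e_k$ puts the product in $C_j$.
So $\varepsilon=1/2$ works.

Let $r>1$.
For each $j$, choose a tuple $\bt_j\ge\bt$, maximal in the componentwise order, such that $W_{\bt_j}\not\le C_j$.
There are at most $(d+1)^r$ possibilities.
Keeping only the most frequent one and calling it $\bt$, we may assume that $W_{\bt}^+\le C_j$ for all $j$.

If $\bt=\bz$, the values lie in at most $|G:R|^r$ cosets of $W_{\bz}^+$, by Theorem \ref{linear}(i).
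Every $C_j$ is disjoint from one of the cosets that contain a value, and the result follows by the pigeonhole principle.

Suppose now that $s=\max_j t_j\ge1$.
Write $w=[\alpha,\beta]$, $A=\alpha(\tN_{\bt}^\alpha)$ and $B=\beta(\tN_{\bt}^\beta)$.
Since $[b,a]=[a,b]^{-1}$, we may assume by symmetry that $A\le N_s$.
The set $P_j=\{b\in B\mid [A,b]\le C_j\}$ is a subgroup, because $A$ is normal and
\[
[a,bb']=[a,b']\,[a,b]\,[[a,b],b'],\qquad [a,b^{-1}]=[a^{b^{-1}},b]^{-1}.
\]
It does not contain $B$, since $[A,B]=W_{\bt}$.
By induction, some $b\in\beta\{\tN_{\bt}^\beta\}$ lies outside a fixed positive proportion of the $P_j$.

By Theorem \ref{linear}(ii), $A$ centralises $W_{\bt}/W_{\bt}^+$, so $a\mapsto[a,b]W_{\bt}^+$ is a homomorphism on $A$.
Hence $\{a\in A\mid [a,b]\in C_j\}$ is a proper subgroup of $A$ whenever $b\notin P_j$.
By induction, some $a\in\alpha\{\tN_{\bt}^\alpha\}$ lies outside a fixed positive proportion of these subgroups.
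Then $[a,b]$ is the required value.
\end{proof}

\begin{thm}
\label{nilpotent}
Let $G$ be any group in which $w\{G\}$ is covered by nilpotent subgroups $H_1,\ldots,H_m$.
Then $w(G)$ is finite-by-nilpotent.
\end{thm}

\begin{proof}
By Theorem \ref{soluble}, $G$ is virtually soluble.
Let $c$ bound the classes of the $H_i$.
We regard the abelian sections $K/L$ with $K,L\trianglelefteq G$ as right $G$-modules, and call them simply \emph{modules}.
A group acts \emph{almost nilpotently} on a module if the module has a finite series of $G$-submodules whose factors are finite or centralised by that group.

\smallskip
\emph{Step 1. For every module $A$, the set $w\{G\}$ splits into at most $m$ classes so that}
\begin{equation}
\label{same class}
|A(y_0-1)(y_1-1)\cdots(y_c-1)|\le m
\end{equation}
\emph{whenever $y_0,\ldots,y_c$, not necessarily distinct, belong to the same class.}

We may assume that $A$ is a normal subgroup of $G$.
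For $y\in w\{G\}$, the coset $y[A,y]$ consists of conjugates of $y$, so it is covered by the $H_i$.
By (N), there is $i$ such that $y\in H_iA$ and $H_i\cap[A,y]$ has index at most $m$ in $[A,y]$.
Put $y$ in the $i$th class.
If $y_0,\ldots,y_c$ lie in this class, then $y_1,\ldots,y_c$ act on $A$ as elements of $H_i$.
So $(y_1-1)\cdots(y_c-1)$ annihilates $H_i\cap A$, and \eqref{same class} follows.

\smallskip
\emph{Step 2. Let $A$ be a module, let $R$ be a soluble normal subgroup of finite index in $\overline G=G/C_G(A)$, and form the subgroups \eqref{def W} in $\overline G$.
Then $W_{\bz}^+$ acts almost nilpotently on $A$.}

If two normal subgroups of $\overline G$ act almost nilpotently on every $G$-section of $A$, then so does their product, as we see by refining series.
It therefore suffices to prove that $V=W_{\bt}$ acts almost nilpotently on every $G$-section $B$ of $A$, for each $\bt\ne\bz$.
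By downward induction on $\bt$, we may assume that $W_{\bt}^+$ centralises $B$.

The ring $\Lambda=\Z[V/W_{\bt}^+]$ is commutative by Theorem \ref{linear}(ii), and its augmentation ideal $I$ is generated by the elements $y-1$ with $y\in w\{\tN_{\bt}\}$.
Put $k=mc+1$.
Among any $k$ values, $c+1$ come from the same class for $B$.
By \eqref{same class}, $BI^k$ is a sum of $\Lambda$-submodules of order at most $m$.
Hence
\[
BI^k=\bigoplus_{\fp}B_{\fp},\qquad B_{\fp}\,\fp^m=0,
\]
where $\fp$ runs over the maximal ideals of $\Lambda$.

If $y-1\notin\fp$, then $y-1$ acts bijectively on $B_{\fp}$, so $B_{\fp}\le B(y-1)^{c+1}$.
By \eqref{same class}, for every $y\in w\{\tN_{\bt}\}$ we get
\begin{equation}
\label{support}
\Big|\bigoplus_{\fp\,\not\ni\, y-1}B_{\fp}\Big|\le m.
\end{equation}
In particular $B_{\fp}$ is finite if $I\not\subseteq\fp$.
Suppose that there are $n$ ideals $\fp$ with $I\not\subseteq\fp$ and $B_{\fp}\ne0$.
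The corresponding subgroups $\{v\in V\mid v-1\in\fp\}$ are proper in $V$.
By Lemma \ref{avoid}, some $y\in w\{\tN_{\bt}\}$ lies outside at least $\varepsilon n$ of them, and \eqref{support} gives $2^{\varepsilon n}\le m$.
So there are only finitely many such ideals.

The remaining components are annihilated by $I^m$, and hence $BI^{k+m}$ is finite.
The $G$-submodules $BI^j$ now provide the required series.

\smallskip
\emph{Step 3. The subgroup $w(G)$ acts almost nilpotently on every module $A$.}

By Step 2, we may replace $A$ by a section centralised by $W_{\bz}^+$.
By Theorem \ref{linear}(i), the elements of $w\{G\}$ then induce only finitely many automorphisms of $A$.
So the sum of the subgroups $A(y-1)^{c+1}$, for $y\in w\{G\}$, is a finite $G$-submodule.
Factoring it out, we may assume that
\begin{equation}
\label{unipotent}
A(y-1)^{c+1}=0\qquad\text{for all } y\in w\{G\}.
\end{equation}
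Let $\overline G=G/C_G(A)$ for this new module.
By (C), $w(\overline G)$ is finite.

We claim that $\overline G$ is soluble.
Otherwise $w(\overline G)$ contains a non-trivial perfect subgroup $T$.
It acts non-trivially on some finitely generated $T$-submodule of $A$, and hence on a finite quotient of that submodule.
Being perfect, $T$ acts non-trivially on a composition factor of this quotient, which is a $p$-group for some prime $p$.
The group induced by $T$ on this factor has a non-abelian simple quotient.
By \eqref{unipotent}, all $w$-values in this simple group are $p$-elements.
By (O) it is then a $p$-group, which is absurd.

We can therefore apply Step 2 with $R=\overline G$.
In this case $W_{\bz}^+=w(\overline G)$, and Step 3 follows.

\smallskip
The group $G$ has a finite normal series with finite or abelian factors.
If we refine it by Step 3 and intersect with $w(G)$, we obtain a finite normal series of $w(G)$ whose factors are finite or central.
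The class of finite-by-nilpotent groups is closed under extensions with finite kernel and, by (H), under central extensions.
So $w(G)$ is finite-by-nilpotent, by induction on the length of the series.
\end{proof}

The next two corollaries contain Theorems A and B.

\begin{cor}
\label{uniform}
There is a $(c,m,r)$-bounded integer $n$ such that $|\gamma_n(w(G))|\le n$ whenever $w\{G\}$ is covered by $m$ nilpotent subgroups of class at most $c$.
\end{cor}

\begin{proof}
Up to renaming there are finitely many outer commutator words in $r$ variables, so we may fix $w$.
Suppose that for every $n$ there is a group $G_n$ with such a covering and with $|\gamma_n(w(G_n))|>n$.
A non-principal ultraproduct $G$ of the $G_n$ also has such a covering.
By Theorem \ref{nilpotent}, $\gamma_k(w(G))$ is finite for some $k$.

This is the verbal subgroup of the outer commutator word $v=[w,\ldots,w]$, formed from $k$ copies of $w$ in disjoint variables.
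So $v$ takes a finite number $q$ of values in $G$, and hence at most $q$ values in $G_n$ for infinitely many $n$.
By (C), the order of $\gamma_k(w(G_n))$ is bounded for these $n$, which is a contradiction.
\end{proof}

\begin{cor}
\label{exponent rank}
Let $G$ be a virtually soluble group or a profinite group, and suppose that $w\{G\}$ is covered by $m$ cosets of subgroups of exponent dividing $e$ (respectively, of rank at most $\rho$).
Then $w(G)$ has $(e,m,r)$-bounded exponent (respectively, $(\rho,m,r)$-bounded rank).
In the profinite case, all subgroups are understood to be closed.
\end{cor}

\begin{proof}
The exponent of a group divides the product of the exponents of the factors of a subnormal series, and its rank is at most the sum of their ranks.
So the virtually soluble case follows from Theorem \ref{neumann}.
For a profinite group, apply that case to all finite continuous quotients.
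\end{proof}

Theorems \ref{neumann} and \ref{soluble} together also give the following result.
For Chernikov groups and lower central words, it is due to Rog\'erio and Shumyatsky \cite{RS}.

\begin{cor}
Let $\mathcal X$ be a class of virtually soluble groups which contains all finite groups and is closed under subgroups, quotients and extensions, such as the class of Chernikov groups or of virtually polycyclic groups.
If $G$ is any group in which $w\{G\}$ is covered by finitely many cosets of $\mathcal X$-subgroups, then $w(G)\in\mathcal X$.
\end{cor}

Finally, $w(G)$ need not inherit the class, the exponent or the rank of the covering subgroups, even up to a finite error.
The first example below answers negatively Problem 3.5 of \cite{AS}, originally raised in \cite{FS}, and its profinite version, Problem 3.6.
It is in the spirit of B.\,H.\ Neumann's non-metabelian group whose $2$-generator subgroups are metabelian \cite{Ne2}.
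The second example answers negatively Problems 4.2 and 4.7 of \cite{AS}.

\begin{exa}
\emph{There is a profinite group $G$, with $G''$ infinite, whose commutators are covered by finitely many abelian subgroups.}

Let $\Lambda$ be the exterior algebra over $\F_3$ on $e_1,e_2,e_3$, and let $J$ be its radical, so that $J^4=0$.
The finite group $Q=1+J$ acts on $V=\Lambda^{\N}$ by right multiplication.
Put $G=V\rtimes Q$.
Every commutator of $G$ lies in one of the finitely many subgroups $[V,Q_0]Q_0'$, where $Q_0=\langle x,y\rangle\le Q$.

Let $a$ and $b$ be the linear parts of $x-1$ and $y-1$.
If $u\in Q_0$ and $z\in Q_0'$, then $u-1\in\F_3a+\F_3b+J^2$ and $z-1\in\F_3ab+J^3$.
Hence $(u-1)(z-1)=0$, so $Q_0'$ centralises $[V,Q_0]$.
Since $Q_0'\le1+J^2$ is abelian, so is $[V,Q_0]Q_0'$.
On the other hand, $G''$ contains the infinite subgroup
\[
\big[[V,1+e_1],[1+e_2,1+e_3]\big]=Ve_1e_2e_3.
\]
\end{exa}

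\begin{exa}
\emph{There are profinite groups whose commutators are covered by seven closed subgroups of rank $6$ (respectively, of exponent $7$), while the closed derived subgroup has no open subgroup of rank at most $6$ (respectively, of exponent dividing $7$).}

Let $Q$ be elementary abelian of order $8$, with non-trivial characters $\chi_1,\ldots,\chi_7\colon Q\to\{\pm1\}$.
Any two elements of $Q$ lie in the kernel of some $\chi_j$.
For the rank, take $G=\Z_3^7\rtimes Q$, where $Q$ acts on the $j$th coordinate by $\chi_j$.
Every commutator has a zero coordinate, while $G'=\Z_3^7$.

For the exponent, let $\Lambda$ be the free associative $\F_7$-algebra on $u_1,\ldots,u_7$ modulo all monomials with a repeated letter.
Let $J$ be its radical and $P=1+J$, let $Q$ act on $u_j$ by $\chi_j$, and put $G=P^{\N}\rtimes Q$.
The ideal $J_j$ spanned by $J^2$ and the $u_k$ with $k\ne j$ satisfies $J_j^7=0$.
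So $(1+J_j)^{\N}$ has exponent $7$, and it contains all commutators of $P^{\N}\rtimes\ker\chi_j$.

Now $[P,Q]$ contains an element $g\equiv1+u_1+\cdots+u_7\pmod{J^2}$, and
\[
g^7=1+\sum_{\sigma\in S_7}u_{\sigma(1)}\cdots u_{\sigma(7)}\ne1.
\]
Every open subgroup of the closure of $G'$ contains the copy of $g$ in all but finitely many coordinates.
\end{exa}

\end{document}
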